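\documentclass{article}
\usepackage{amsmath, amssymb, latexsym}
\def\LL{{\cal L}}
\def\CC{{\cal C}}
\def\DD{{\cal D}}
\def\EE{{\cal E}}
\def\GG{{\cal G}}
\def\OO{{\cal O}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\wt{\mathop{\rm wt}\nolimits}
\def\tS{{\widetilde S}}
\def\tZ{{\widetilde Z}}
\def\ra{\rightarrow}

\begin{document}

\centerline{\large Sparse codes with exponentially many light vectors}
\centerline{\large from modular surfaces}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}

\vspace*{5ex}

\begin{quote}
{\bf Abstract.}
Over every finite field we construct low-density parity-check codes
whose number of words of minimum weight is exponential in the length.
Thus the Kalai--Linial conjecture fails even for such codes.
One may require at most three nonzero entries in each row and column
of the check matrix, or alternatively any rate and distance below the
Gilbert--Varshamov bound. It follows that a $2$-complex of bounded degree
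can have exponentially many smallest $2$-cycles mod~$2$.
The proof counts zeros of functions with multiplicity, and recovers
these functions from a neighborhood of the supersingular locus
of a Shimura surface.
\end{quote}

\vspace*{3ex}

{\large\bf 1. Introduction.}

{\bf 1.1 Review of the problem of light vectors.}
Throughout, $k$ is a field of $q$ elements and characteristic~$p$.
For a nonzero linear code $\CC\subset k^n$ let $d(\CC)$ be its minimum
distance, and let $A(\CC)$ be the number of its words of weight $d(\CC)$.
These are the {\em light vectors} of~$\CC$; their number is the analogue
of the kissing number of a lattice.

Kalai and Linial~\cite{KL} conjectured that $\log A(\CC)=o(n)$
for binary linear codes. Linial and Samorodnitsky~\cite{LS}
proved a weak form: at positive rate, the light vectors are
an exponentially small fraction of the code.
The conjecture itself was disproved by Ashikhmin, Barg and
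Vl\u{a}du\c{t}~\cite{ABV}, by the following argument.
On a curve with $N$ rational points and class number~$h$,
some divisor class contains at least $\binom Nr/h$ sums of $r$
distinct rational points. Each sum gives a light vector of the Goppa code
attached to that class. For modular curves over a large enough field,
$\binom Nr/h$ can be exponential in~$N$, and concatenation with
a simplex code then yields binary codes.

For special classes of codes much more than the conjecture is true.
A graph with $n$ edges has at most $n^2$ shortest cycles~\cite{TK},
so $A(\CC)\leq n^2$ for its cycle code.
Subramanian~\cite{Sub} bounded the number of nearly shortest cycles,
and asked which other matroids admit such bounds.
Gurjar and Vishnoi~\cite{GV} obtained them for all regular matroids.

{\bf 1.2 Sparse codes.}
Call a code {\em $w$-sparse} if it is the kernel of a matrix
with at most $w$ nonzero entries in each row and in each column.
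Families of $w$-sparse codes with $w$ fixed are Gallager's
low-density parity-check codes~\cite{Gal}.
They include the top-dimensional cycle spaces of complexes
of bounded degree.

As far as we know, the Kalai--Linial conjecture has remained undecided
for these codes.\footnote{
  We have not seen this case posed separately in print.
  }
The examples of~\cite{ABV} are not sparse, since every nonzero parity check
of the underlying Goppa code has weight proportional to the length.
Any code can be made sparse with auxiliary coordinates,
but the usual ways of doing this for Goppa codes multiply the length
by an unbounded factor, and the count ceases to be exponential.

We show that the conjecture fails here too.
For every $k$ there are $c>0$ and arbitrarily long $3$-sparse codes
$\CC\subset k^n$ with
\begin{equation}
\label{eq:main}
A(\CC)\geq 2^{cn}.
\end{equation}
Since $A(\CC)<q^n$, only the constant $c$ can be improved.
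For binary codes neither the row weight nor the column weight can be
lowered from~$3$. Indeed, if all columns have weight at most~$2$ then $\CC$
is the cycle code of a graph; if all rows do, then $\CC$ is a direct sum
of repetition codes and zero codes.

With a larger constant $w$ we can also prescribe the parameters. Let
$$
H_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta).
$$
We obtain (\ref{eq:main}) for $w$-sparse codes of rate at least~$R$
and relative distance at least~$\delta$ whenever
\begin{equation}
\label{eq:GV}
0<\delta<1-\frac1q,\qquad 0<R<1-H_q(\delta),
\end{equation}
that is, everywhere below the Gilbert--Varshamov curve.
Finally, the quadratic bound for graphs has no counterpart in
dimension~$2$: a simplicial complex of bounded degree with $n$ triangles
can have $2^{\Omega(n)}$ smallest nonzero $2$-cycles mod~$2$.

The proof has two parts. The first is the divisor count of~\cite{ABV},
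with repeated points allowed. We record the multiplicity of a zero by means
of Taylor coefficients, as in the $m$-metric codes of Rosenbloom and
Tsfasman~\cite{RT} and the nonlinear codes of Xing~\cite{Xing} and
Elkies~\cite{Elk}. The count then succeeds for any positive ratio of
points to genus, so we are free to choose the curves for another purpose.
The second part chooses them on Shimura surfaces.
Supersingular points split in modular towers, as in~\cite{Ihara,TVZ};
on our surfaces these points fill an ample divisor.
A function on the curve can therefore be described by blocks of data
of bounded size, one for each component of that divisor,
subject to matching conditions where components cross.
The closest precedent we know for this is Maeda's work~\cite{Maeda},
which uses the supersingular loci of Siegel modular varieties
to give good codes with recovery sets of bounded size.
We need local conditions that characterize the code completely,
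and we get them by thickening the divisor.

Section 2 treats these two parts in turn.
Section 3 turns the resulting sparse equations into the codes
and complexes promised above.

\vspace*{2ex}

{\large\bf 2. Two ingredients from algebraic geometry}

{\bf 2.1 Light vectors from multiple zeros.}
Fix a finite extension $K$ of~$k$, with $Q$ elements,
and an integer $g\geq1$. Then fix an odd integer
\begin{equation}
\label{eq:s}
s=2b+1\geq\bigl(2Q(4Q)^g\bigr)^3 .
\end{equation}
Let $N\geq2$, and let $C/K$ be a smooth, projective, geometrically
connected curve of genus at most~$gN$, with $2N$ distinct rational points
$P_1,\ldots,P_N$, $P'_1,\ldots,P'_N$.

Call a divisor $\sum_i m_iP_i$ {\em admissible} if $0\leq m_i\leq2b$
for all~$i$ and $\sum_i m_i=bN$.
There are at least $s^{\lfloor N/2\rfloor}\geq s^{N/3}$ of these:
group the points in pairs, give each pair any multiplicities with sum~$2b$,
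and give multiplicity~$b$ to the leftover point if there is one.
Call two admissible divisors equivalent if their difference is the divisor
of a function $f\in K(C)$ with $f(P'_i)=1$ for all~$i$.
By Weil's bound the class number of~$C$ is at most
$(1+\sqrt Q)^{2gN}\leq(4Q)^{gN}$.
Each linear equivalence class breaks into at most $Q^N$ classes
for our finer relation, according to the values at the~$P'_i$.
By (\ref{eq:s}), one of these finer classes contains at least $2^N$
admissible divisors. Let $D=\sum_i m_iP_i$ be one of them.

Write $\LL(D)$ for the space consisting of $0$ and the functions $f$
with $(f)+D\geq0$, and define the $k$-vector space
\begin{equation}
\label{eq:V}
V:=\bigl\{f\in\LL(D)\mid f(P'_1)=\cdots=f(P'_N)\in k\bigr\}.
\end{equation}
Let $t(f)$ be the common value. For nonzero $f\in V$ let $o_i(f)$
be the multiplicity of $P_i$ in the effective divisor $(f)+D$.
This divisor has degree~$bN$, and it contains every $P'_i$ if $t(f)=0$.
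Hence
\begin{equation}
\label{eq:zeros}
\sum_i o_i(f)\leq bN,
\qquad\hbox{and}\qquad
\sum_i o_i(f)\leq(b-1)N\ \hbox{ if }t(f)=0.
\end{equation}
By the choice of~$D$, there are at least $2^N$ functions $f\in V$
with $t(f)=1$ for which $(f)+D$ is admissible.

Next we express multiplicity as a Hamming weight.
Choose a uniformizer $z_i$ at~$P_i$, and expand
$z_i^{m_i}f=\sum_{r\geq0}c_{i,r}(f)z_i^r$.
Let $\phi(f)$ be the word with coordinates
\begin{equation}
\label{eq:phi}
\lambda\bigl(c_{i,0}(f),\ldots,c_{i,r-1}(f),0,\ldots,0\bigr),
\end{equation}
where $1\leq i\leq N$, $1\leq r\leq s$, and $\lambda$ runs over all
$k$-linear maps $K^s\ra k$.
The argument of $\lambda$ is nonzero exactly when $r>o_i(f)$,
and a nonzero vector of $K^s$ has nonzero image under exactly
$u:=(1-q^{-1})Q^s$ of the maps~$\lambda$. Therefore
\begin{equation}
\label{eq:weight}
\wt\phi(f)=u\sum_{i=1}^N\max\bigl(s-o_i(f),0\bigr)\qquad(f\neq0).
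\end{equation}
Put $d_0:=u(s-b)N$. If $(f)+D$ is admissible then every $o_i(f)<s$,
so the weight is~$d_0$. Together with (\ref{eq:zeros}) this gives
three properties:
\begin{enumerate}
\item[(A)] $\wt\phi(f)\geq d_0$ for every nonzero $f\in V$;
\item[(B)] $\wt\phi(f)=d_0$ for at least $2^N$ functions $f\in V$
  with $t(f)=1$;
\item[(C)] $\wt\phi(f)\geq d_0+N$ for every nonzero $f\in V$ with $t(f)=0$.
\end{enumerate}

{\em Remark.} Properties (B) and (C) make the subcode $t=0$
locally dense in the sense of Dumer, Micciancio and Sudan~\cite{DMS}.
The margin in (C) will absorb the auxiliary coordinates
of a sparse description of~$V$, provided there are only $O(N)$ of them.

{\bf 2.2 Sparse equations from the supersingular locus.}
We now find curves for which such a description exists.

Let $E$ be a real quadratic field in which $p$ is inert.
Let $B_0$ be the indefinite quaternion algebra over~$\Q$ ramified at
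two chosen primes that split in~$E$. Then $B=B_0\otimes E$
is a totally indefinite quaternion division algebra, split at~$p$.
Fix an odd prime $\ell\neq p$ at which $B_0$ and $E$ are unramified.
We use the following standard facts about the associated Shimura surface.
Representability, smoothness and projectivity are in \cite[\S5]{Kot},
and ampleness is in \cite[Thm.~7.2.4.1]{Lan}.
\begin{quote}
{\em
Abelian fourfolds with an action of an order of~$B$ maximal at~$p$,
a compatible polarization of degree prime to~$p$,
and a sufficiently fine level structure prime to~$p$
(which we take to include full level~$\ell$)
have a fine moduli scheme that is smooth and projective of relative
dimension~$2$ over~$\Z_{(p)}$. Its Hodge line bundle is ample.
}
\end{quote}

The special fibre has an ordinary point. To see this, choose an imaginary
quadratic field that embeds in~$B_0$ and in which $p$ splits.
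It gives an abelian surface $A_0$ with multiplication by an order of~$B_0$,
isogenous to the square of an elliptic curve with complex multiplication
by that field. The fourfold $A_0\otimes\OO_E$ has ordinary reduction.

Moreover, every geometric point $A$ of the special fibre is either
ordinary or supersingular. Indeed $M_2(\Z_{p^2})$ acts on $A[p^\infty]$,
where $\Z_{p^2}=\OO_E\otimes\Z_p$. So $A[p^\infty]\cong G^2$ with $G$
of height~$4$ and dimension~$2$, and $\Z_{p^2}$ acts on~$G$.
The \'etale part of $G$ thus has even height.
If that height is~$2$ then $A$ is ordinary.
Otherwise $G$ has a symmetric Newton polygon of height~$4$ with no
slope~$0$, and this forces all slopes to be~$1/2$.

{\bf Lemma 1.}
{\em
There are a finite extension $K$ of~$k$, a smooth, projective,
geometrically connected surface $S/K$, an effective ample divisor
$Z=\sum_j e_jZ_j$ on~$S$, and a smooth ample curve $X\subset S$
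not contained in~$Z$, such that:

{\rm(i)} the $Z_j$ are smooth and geometrically connected,
$X+\sum_jZ_j$ has simple normal crossings, all the crossing points
are rational, and $X$ meets $Z$ in at least two points;

{\rm(ii)} $S$ has geometrically connected finite \'etale covers $\tS$
of arbitrarily large degree~$N$ in which the preimage of each $Z_j$
is a disjoint union of $N$ copies of~$Z_j$.
}

{\em Proof.}
Work first over $\overline k$. Let $S$ be a component of the special fibre
that contains an ordinary point, and let $Z$ be the divisor of the
Hasse invariant. This is a section of the $(p-1)$-st power of the Hodge
bundle that vanishes exactly at the nonordinary points.
So $Z$ is ample, and the universal abelian scheme $A$
is supersingular along it.

If $\sigma$ is the blow-up of a point of~$Z$, with exceptional curve~$Y$,
then for large $m$ the divisor $m\sigma^*Z-Y$ is effective and ample,
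with support $\sigma^{-1}(Z)$. The pullback of $A$ is still supersingular
along this support. By embedded resolution of curves we may thus assume
that $Z$ has smooth components with normal crossings.
Let $X$ be a general member of a very ample system $|mZ|$ with $m\geq2$.
Bertini's theorem gives (i) over a suitable finite field~$K$,
which we take large enough that $A$ and its level structure
are defined over~$K$.

The group $\pi_1(S)$ acts by conjugation on the endomorphisms of the
$\ell$-adic Tate module of~$A$. Its image $\Gamma$ lies in the kernel of
${\rm GL}_{64}(\Z_\ell)\ra{\rm GL}_{64}(\Z/\ell\Z)$,
which is torsion-free because $\ell$ is odd.
At a closed point of~$Z$ some power of Frobenius is a scalar,
so the image of Frobenius in~$\Gamma$ is trivial.
By Chebotarev's theorem each $\pi_1(Z_j)$ has trivial image in~$\Gamma$.
At an ordinary closed point Frobenius has two eigenvalues with different
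$p$-adic valuations, so it has infinite order in~$\Gamma$.
The finite quotients of $\Gamma$ therefore give connected covers
of unbounded degree that split completely over each~$Z_j$.
They have rational points, above the points of $X\cap Z$,
so they are geometrically connected.~~$\Box$

We fix $K,S,Z,X$ from now on. For a coherent sheaf $\GG$ on~$S$ write
$\GG(m)=\GG\otimes\OO(mZ)$, and use the same notation for its pullback
to a cover. Let $\omega$ be the canonical sheaf.
We need Serre's vanishing theorem with a bound independent of the cover.
The argument by Frobenius is of a known kind (see \cite{Fuj,Ara}),
and is short enough to give in full.

{\bf Lemma 2.}
{\em
For each coherent sheaf $\GG$ on~$S$ there is an integer $m_0(\GG)$
such that $H^j(\tS,\GG(m))=0$ for all $j>0$, all $m\geq m_0(\GG)$,
and all finite \'etale covers $\tS\ra S$.
}

{\em Proof.}
Let $F$ be the absolute Frobenius. The Cartier operator $F_*\omega\ra\omega$
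is surjective, and every coherent sheaf is a quotient of a finite sum
of copies of $\omega(-e)$ for some $e\geq0$. So there is an exact sequence
$$
\GG_1\ra\GG_0\ra\GG\ra0
$$
on~$S$ in which each $\GG_l$ is a finite sum of copies of
$(F_*\omega)(-e_l)$. Put $e(\GG)=\max(e_0,e_1)$.
The sequence stays exact on~$\tS$. As $\tS$ has dimension~$2$,
the higher cohomology of $\GG(m)$ on~$\tS$ vanishes whenever that of
$\GG_0(m)$ and $\GG_1(m)$ does.
Now $F$ is finite and $F_*$ commutes with \'etale pullback,
so the projection formula gives
$$
H^j\bigl(\tS,(F_*\omega)(m-e_l)\bigr)\cong
H^j\bigl(\tS,\omega(p(m-e_l))\bigr).
$$
Let $\rho$ be the least nonnegative integer such that $\omega(m)$
has no higher cohomology on~$\tS$ for any $m\geq\rho$.
It exists by Serre's theorem. We have shown that $\GG(m)$ has no higher
cohomology on~$\tS$ for $m\geq e(\GG)+\rho/p$.
Taking $\GG=\omega$ gives $\rho\leq e(\omega)+\rho/p+1$,
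whence $\rho/p\leq e(\omega)+1$.
So $m_0(\GG)=e(\GG)+e(\omega)+1$ will do.~~$\Box$

Let $\tS$ be a cover of degree $N\geq2$ from Lemma~1,
and let $C$ and $\tZ$ be the pullbacks of $X$ and~$Z$.
The curve $C$ is smooth, and it is geometrically connected because it is
ample on~$\tS$ \cite[III.7.9]{Har}. If $X$ has genus~$g$ then $C$ has genus
$(g-1)N+1$; so $g\geq1$ and the genus of $C$ is at most~$gN$.
Fix two points of $X\cap Z$, and let $P_1,\ldots,P_N$ and
$P'_1,\ldots,P'_N$ be their preimages, all of which are rational.
Then \S2.1 applies, and yields $D$, $V$, $t$ and~$\phi$.
Here and below, ``bounded'' and $O(\cdot)$ refer to constants
independent of~$N$.

{\bf Proposition.}
{\em
There is a system of homogeneous $k$-linear equations in $O(N)$ variables,
with boundedly many variables in each equation and boundedly many equations
containing each variable, whose solution space is isomorphic to~$V$.
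Under this isomorphism $t$ and the coordinates of~$\phi$
are given by distinct variables of the system.
}

{\em Proof.}
Fix integers
$$
a\geq\max\bigl(2b,\,m_0(\OO(-X))\bigr),
\qquad
m\geq a+\max\bigl(s,\,m_0(\omega)\bigr).
$$
Regard $m\tZ$ as a closed subscheme of~$\tS$, and consider the
restriction maps
\begin{equation}
\label{eq:restrict}
H^0\bigl(m\tZ,\OO(a)\bigr)\ \longleftarrow\
H^0\bigl(\tS,\OO(a)\bigr)\ \longrightarrow\
H^0\bigl(C,\OO(a)\bigr).
\end{equation}
The right-hand map is onto, by Lemma~2 for $\GG=\OO(-X)$.
The left-hand map is bijective. Indeed $H^0(\tS,\OO(a-m))=0$
since $\tZ$ is ample, and $H^1(\tS,\OO(a-m))$ is dual to
$H^1(\tS,\omega(m-a))$, which vanishes by Lemma~2.
So the space on the left of (\ref{eq:restrict}) maps onto the space
on the right. The latter consists of the functions on~$C$ with poles
bounded by $a\tZ|_C$, and it contains $\LL(D)$ because $a\geq2b$.

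We first give sparse equations for the space on the left.
Let $W_j\subset S$ be the subscheme $me_jZ_j$.
Finite \'etale covers are unaffected by nilpotent thickening,
so the preimage of~$W_j$ is a disjoint union of $N$ copies of~$W_j$.
Call these copies, for all~$j$, the {\em pieces}.
A section of $\OO(a)$ on a piece is an element of the fixed
finite-dimensional space $H^0(W_j,\OO(a))$.
We represent it by a block of boundedly many variables in~$k$.
At most two pieces pass through any point. Where two meet they have
coprime local equations $x,y$, and the sequence
$$
0\ra\OO/(xy)\ra\OO/(x)\oplus\OO/(y)\ra\OO/(x,y)\ra0
$$
is exact. Hence a section on $m\tZ$ is the same as a choice of a section
on each piece, such that any two agree on the scheme-theoretic
intersection of their pieces. At each crossing point this intersection
has bounded length, so agreement there amounts to boundedly many
linear equations in two blocks.
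Each piece has boundedly many crossing points.

Now let $f$ be the function on~$C$ determined by a solution.
A point of $C\cap\tZ$ lies on just one piece, say a copy of~$W_j$,
and a local equation $z$ for~$Z_j$ is a uniformizer of~$C$ at that point.
The block of this piece determines $z^{ae_j}f$ modulo~$z^{me_j}$.
Since $(m-a)e_j\geq s$, every Laurent coefficient of~$f$ at the point
with exponent less than~$s$ is a linear function of that one block.
This remains true for any other choice of uniformizer.

The function $f$ lies in~$V$ if and only if the following hold.
At $P_i$ its coefficients with exponent less than $-m_i$ vanish.
At the other points of $C\cap\tZ$ its coefficients with negative exponent
vanish. Finally $f(P'_i)=f(P'_{i+1})$ for $i<N$, and $f(P'_1)\in k$.
These are boundedly many $k$-linear equations for each point,
each involving at most two blocks, and each piece meets $C$
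in boundedly many points. We impose them all.
We also adjoin one variable for $t$ and one for each coordinate
(\ref{eq:phi}), with the equation that expresses it in terms of
a single block. The system is sparse and has $O(N)$ variables,
and its solution space $U$ maps onto~$V$.

Let $U_0$ be the kernel of $U\ra V$.
Choose a set $J$ of variables such that the projection $U_0\ra k^J$
is bijective, and set the variables in~$J$ equal to zero.
The remaining solutions form a complement of $U_0$ in~$U$,
so they map isomorphically to~$V$.~~$\Box$

\vspace*{2ex}

{\large\bf 3. New sparse codes over~$k$}

The Proposition does not yet give the desired codes,
because its auxiliary variables contribute different weights to
different words. We remove this dependence by a simple device:
if $t\neq0$, then the word $(y+\alpha t)_{\alpha\in k}$ has weight $q-1$
for every $y\in k$.

First introduce partial sums as new variables, so that every equation
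has at most three terms. There are still $O(N)$ variables,
all determined by $f\in V$, and each occurs in at most $v$ equations
for some constant~$v$. List $k$ as $\alpha_0=0,\alpha_1,\ldots,\alpha_{q-1}$
and extend the list with period~$q$. We define a code $\CC_1$ whose
coordinates and checks are of three kinds.
\begin{enumerate}
\item Each variable $y$ is replaced by a string of coordinates $y^{(r)}$,
$0\leq r<q(v+1)$, linked by the checks
$y^{(r+1)}-y^{(r)}=(\alpha_{r+1}-\alpha_r)\tau$.
Here each link has its own new coordinate~$\tau$.
The $v+1$ coordinates with $q\mid r$ are called the copies of~$y$.
We impose the equations of the system, using a different copy of~$y$
for each occurrence. This leaves a spare copy.
\item The coordinates $\tau$ are arranged in a path, with checks equating
neighbors. The first is equated to the spare copy of the variable~$t$.
\item For each coordinate of~$\phi$ we append a path of $L$ new coordinates,
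with checks equating neighbors. The first is equated to the spare copy
of the corresponding variable. The constant $L$ is chosen below.
\end{enumerate}
Every check has at most three terms, and every coordinate is in at most
three checks. In any solution all the $\tau$ equal~$t$, and
$y^{(r)}=y+\alpha_rt$. So $\CC_1$ is $3$-sparse and isomorphic to~$V$.

If $t(f)\neq0$, then each string has weight $(q-1)(v+1)$ and every $\tau$
is nonzero. The word attached to~$f$ then has weight
\begin{equation}
\label{eq:total}
M+L\wt\phi(f),
\end{equation}
where $M=O(N)$ depends on neither $f$ nor~$L$.
If $t(f)=0$ and $f\neq0$, the weight is at least $L(d_0+N)$ by~(C).
Choose the constant $L$ so that $LN\geq M+N$ for all our covers.
By (A), (B) and (\ref{eq:total}), the minimum distance of $\CC_1$ is
$d_1:=M+Ld_0$, and at least $2^N$ words attain it.
The length $n_1$ of~$\CC_1$ satisfies $N\leq n_1\leq N/\gamma$
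for a constant $\gamma>0$. Thus
\begin{equation}
\label{eq:C1}
A(\CC_1)\geq2^{\gamma n_1},
\qquad
\wt x\geq d_1+\gamma n_1\ \hbox{ if }0\neq x\in\CC_1\hbox{ and }t(x)=0.
\end{equation}
This proves (\ref{eq:main}) for $3$-sparse codes.

To reach the region (\ref{eq:GV}) we use a variant of Gallager's
random construction.

{\bf Lemma 3.}
{\em
For each $\eta>0$ there is $w$ with the following property.
If $n$ is large, $\beta\geq0$, and $\Omega\subset k^n\setminus\{0\}$
has at most $q^{\beta n}$ elements, then some $w$-sparse code in $k^n$
of dimension at least $(1-\beta-4\eta)n$ is disjoint from~$\Omega$.
}

{\em Proof.}
If $\beta+2\eta>1$ take the zero code.
Otherwise we use two standard facts about expanders~\cite{HLW};
in both, the degrees are bounded in terms of~$\eta$.
First, there are $\delta_0=\delta_0(\eta)>0$ and a bipartite graph
with $n$ left vertices and at most $\eta n$ right vertices, such that
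for every nonempty set of at most $\delta_0n$ left vertices
some right vertex has exactly one neighbor in the set.
The corresponding checks exclude every nonzero word of weight
at most~$\delta_0n$.
Second, there is a graph on $n$ vertices in which every set of
more than $\delta_0n$ vertices meets the neighborhoods of all but at most
$\eta n$ vertices. Choose $\lceil(\beta+2\eta)n\rceil$ vertices,
and for each impose a check supported on its neighborhood,
with independent uniform coefficients in~$k$.
A word of weight more than $\delta_0n$ satisfies all these checks with
probability at most $q^{-(\beta+\eta)n}$.
So for some choice of coefficients no word of~$\Omega$ survives.
We used at most $(\beta+3\eta)n+1$ checks in all.~~$\Box$

Let $R,\delta$ satisfy (\ref{eq:GV}), and put $\theta=1-1/q$.
We first raise the distance. Choose a rational $\kappa\in(0,1)$ with
$\theta/(1+\kappa)>\delta$, and put $\varepsilon=\gamma\kappa/2$.
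Apply Lemma~3 to the nonzero words of a Hamming ball of relative radius
$\theta-\varepsilon$. For $n_2$ a large enough constant multiple of~$n_1$,
it gives a sparse code $\EE\subset k^{n_2}$ of dimension at least~$n_1$
and distance at least $(\theta-\varepsilon)n_2$.
Define an injection $x\mapsto y(x)$ from $\CC_1$ to~$\EE$
by placing $x$, padded with zeros, on an information set of~$\EE$.
Choose constant positive integers $L_1,L_2$ with $L_1n_1=\kappa L_2qn_2$.
Let $\CC_2$ consist of the words formed, for $x\in\CC_1$, from
$L_1$ copies of~$x$ and $L_2$ copies of the array
$$
y_{j,\alpha}=y_j(x)+\alpha\,t(x)\qquad(1\leq j\leq n_2,\ \alpha\in k).
$$
This code is sparse. Besides the checks of $\CC_1$ and~$\EE$ and the
identifications of coordinates, it needs only the equations
$$
y_{j,\alpha}-y_{j,0}=\alpha(y_{j,1}-y_{j,0}),\qquad
y_{j,1}-y_{j,0}=y_{j+1,1}-y_{j+1,0},
$$
and $y_{1,1}-y_{1,0}=t(x)$, where $t(x)$ is one of the coordinates of~$x$.

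If $t(x)\neq0$ the word has weight $L_1\wt x+L_2\theta qn_2$,
whose least value is
$$
d_2:=L_1d_1+L_2\theta qn_2.
$$
If $t(x)=0$ and $x\neq0$, then by (\ref{eq:C1}) it has weight at least
$$
L_1(d_1+\gamma n_1)+L_2(\theta-\varepsilon)qn_2
=d_2+(\gamma\kappa-\varepsilon)L_2qn_2>d_2.
$$
So $d(\CC_2)=d_2$ and $A(\CC_2)\geq2^N$.
The length is $(1+\kappa)L_2qn_2$, which is less than $d_2/\delta$.
We append zero coordinates to make it $n_3:=\lfloor d_2/\delta\rfloor$.
Then $d_2/n_3\geq\delta$, and $d_2/n_3\ra\delta$ as $N\ra\infty$.

We next raise the rate. For a large constant $L_3$, write
$\bar x\in k^{L_3n_3}$ for the $L_3$-fold repetition of $x\in\CC_2$.
Let $\Omega$ be the set of nonzero words $y-\bar x$ with $x\in\CC_2$
and $\wt y\leq(L_3+1)d_2$. Then $\#\Omega\leq q^{\beta L_3n_3}$, where
$$
\beta=\frac1{L_3}+H_q\left(\Bigl(1+\frac1{L_3}\Bigr)\frac{d_2}{n_3}\right).
$$
Let $\DD$ be the code given by Lemma~3 for this~$\Omega$, and define
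\begin{equation}
\label{eq:C3}
\CC_3:=\bigl\{(x,y)\in\CC_2\times k^{L_3n_3}\mid y-\bar x\in\DD\bigr\}.
\end{equation}
This code is sparse, of length $(L_3+1)n_3=O(N)$.
A word with $y\neq\bar x$ has $\wt y>(L_3+1)d_2$, because $\DD$
avoids~$\Omega$. A word with $y=\bar x$ has weight $(L_3+1)\wt x$.
So $\CC_3$ has relative distance $d_2/n_3\geq\delta$ and at least $2^N$
light vectors. Its rate is at least
$$
\frac{L_3}{L_3+1}\,(1-\beta-4\eta).
$$
By (\ref{eq:GV}) this exceeds~$R$ for all large~$N$,
once $L_3$ is fixed large enough and $\eta$ small enough.

Lastly take $q=2$, and consider the $3$-sparse check matrix of~$\CC_1$.
It has no zero column since $d_1>1$, and we discard any zero rows.
For each row take a circle with four vertices.
For each column, of weight $r\in\{1,2,3\}$, take a triangulated sphere
with $r$ holes, whose boundary is a full subcomplex consisting of
$r$ disjoint circles with four vertices each.
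The number of triangles in such a surface is even, and subdividing
a triangle at an interior point adds two.
So we may use three fixed models with the same number $T$ of triangles.
Glue the boundary circles of each column to the circles of its rows.
The result is a simplicial complex of bounded degree with $Tn_1$ triangles.

A $2$-cycle mod~$2$ contains either all or none of the triangles of each
column. The condition that its boundary vanish on a circle
is the check of that row. So the $2$-cycles are the words of~$\CC_1$,
with weights multiplied by~$T$. A check has at most three terms,
so a cycle contains either no column or exactly two columns at each circle.
Every nonzero cycle is therefore a closed surface.

The results of this section may be summarized as follows.

{\bf Theorem.}
{\em
Let $k$ be a finite field of $q$ elements.

{\rm(i)} There are $c>0$ and $3$-sparse linear codes $\CC\subset k^n$,
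with $n$ arbitrarily large, such that $A(\CC)\geq2^{cn}$.

{\rm(ii)} For all $R,\delta$ satisfying {\rm(\ref{eq:GV})} there are
$c>0$, an integer~$w$, and $w$-sparse linear codes $\CC\subset k^n$,
with $n$ arbitrarily large, such that $\dim\CC\geq Rn$,
$d(\CC)\geq\delta n$, and $A(\CC)\geq2^{cn}$.

{\rm(iii)} There are $c>0$ and $2$-dimensional simplicial complexes of
bounded vertex degree with $n$ triangles, $n$ arbitrarily large,
that have at least $2^{cn}$ nonzero $2$-cycles mod~$2$ with the least
possible number of triangles. Each of these cycles is a closed surface.
}

We have not estimated the constants, and the divisor $D$ is found only by
pigeonhole. Nor does the Theorem settle the corresponding question for
Euclidean lattices, where the published lower bounds on the kissing number
have the form $e^{c\sqrt n}$ \cite{LK,BHLS}.
Our surfaces need not be orientable, so they need not be integral cycles.
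If exponentially many of them were, they would all be shortest vectors
of the lattice of integral $2$-cycles, because a primitive integral cycle
is nonzero mod~$2$. Can the smallest cycles in (iii) be made orientable?

\end{document}
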